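\documentclass[11pt,leqno]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PR}{\mathcal{P}_{\mathbb{R}}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Sharp regularity estimates for free convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the summands for which the smoothing effect of free additive convolution is weakest. For every $0<q\leq\infty$, the inverse square of the $L^q(\mu)$-norm of the Cauchy transform of $\mu$ is superadditive, and the semicircle laws are extremal. The case $q=2$ is Voiculescu's free Stam inequality. Every free L\'evy process of finite variance is extremal for a family of such inequalities of its own. We also prove a sharp $L^3\times L^3\to L^\infty$ inequality of Young type, the free versions of the theorems of Rogozin and of Erd\H{o}s--Littlewood--Offord, and R\'enyi entropy power inequalities of all orders $r>1$ with asymptotically optimal constants. The main tool is a global inversion method for measures which need not be infinitely divisible.
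\end{abstract}

\maketitle

\section{Introduction}

Free additive convolution $\boxplus$ smooths probability measures far more than classical convolution does. Biane \cite{Biane97} showed that free Brownian motion turns any initial law into one with a bounded continuous density. Belinschi \cite{Bel08} showed that the free convolution of two nondegenerate laws has no singular continuous part. Following \cite{BBG}, Huang and Wang \cite{HW} characterized the free L\'evy processes that turn every initial law into one with a positive analytic density. These theorems tell us when smoothing occurs. Here we ask how much smoothing occurs, and which summands produce the least.

For classical convolution the answers are the sharp Young inequality \cite{Beckner}, the theorems of Rogozin \cite{Rog87} and Ball \cite{Ball} on bounded densities, and Erd\H{o}s's solution of the Littlewood--Offord problem \cite{Erdos}. Their proofs use the Fourier transform or the linearity of convolution in each argument, and neither is available for $\boxplus$. Apart from Voiculescu's observation that $\boxplus$ decreases the $L^r$-norms of densities \cite{V93}, the general sharp results known to us concern two functionals, the free Fisher information $\Phi$ and the free entropy. They are the Stam inequality \cite{V93}, the entropy power inequality \cite{SV}, and the monotonicity theorems of Shlyakhtenko \cite{Shl} and Shlyakhtenko--Tao \cite{ST}. See \cite{GSS} for finite analogues. The recent comparison theorems \cite{Hei,Soong} concern integrals of test functions, and not the size of densities.

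Write $G_\mu$ for the Cauchy transform and $p_\mu$ for the density of a law $\mu$, and let $\rho=\mu_1\boxplus\cdots\boxplus\mu_n$ with $n\geq2$. We prove the following results, with no assumptions on supports or moments.
\begin{enumerate}
\item[(A)] For every $0<q\leq\infty$,
\[
\|G_\rho\|_{L^q(\rho)}^{-2}\geq\sum_{i=1}^n\|G_{\mu_i}\|_{L^q(\mu_i)}^{-2}.
\]
When $q$ and the norms are finite, equality holds exactly for semicircle laws (Theorem \ref{stam}).
\item[(B)] One has $\|G_{\mu\boxplus\nu}\|_\infty^4\leq\Phi(\mu)\Phi(\nu)$. Free Poisson laws give equality for all prescribed values of $\Phi(\mu)$ and $\Phi(\nu)$ (Theorem \ref{young}).
\item[(C)] Among summands with prescribed bounds on their densities, uniform laws make $\rho$ most concentrated. In particular,
\[
\|p_\rho\|_\infty^{-2}\geq\frac{\pi^2}{12}\sum_{i=1}^n\|p_{\mu_i}\|_\infty^{-2},
\]
and the constant is optimal (Theorem \ref{rogozin}).
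\item[(D)] Among symmetric summands which do not charge $(-a_i,a_i)$, Bernoulli laws make $\rho$ most concentrated (Theorem \ref{erdos}).
\end{enumerate}
In (C) and (D), ``most concentrated'' is meant in the sense of majorization, so all $L^r$-norms of the density are maximized at once. The case $q=2$ of (A) is the free Stam inequality. Theorem \ref{stam} also extends the one-variable monotonicity of $\Phi$ in \cite{Shl,ST} to all $q$, and it has a version for each free L\'evy process of finite variance. Finally, Theorem \ref{kolm} gives an explicit bound on $p_\rho$ for arbitrary, possibly atomic, summands. It yields R\'enyi entropy power inequalities of every order $r>1$ (Theorem \ref{renyi}).

The method extends the global inversion of \cite{Biane97,HW}, which applies to infinitely divisible laws because their Cauchy transforms are injective. For a general law we keep all solutions of $1/G_\mu(z)=w$ and give each the weight $\Im z/\Im w$. By the subordination theory of \cite{V93,Biane98,BB07,CG}, these weights combine under $\boxplus$ by the same rule as the masses of atoms \cite{BV98}. Their sum is a Nevanlinna counting function, from which the distribution of the density can be recovered. Counting functions were used in a similar way for conjugate functions by Baernstein \cite{Baern} and for composition operators by Shapiro \cite{Shapiro}. For (A) we combine subordination with Biane's Markov kernels \cite{Biane98}. That argument parallels the behavior of classical Stein kernels under convolution \cite{LNP}; see \cite{FN} for free Stein kernels in two variables.

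Section 2 fixes the notation and recalls the facts that we use. The results and examples are stated in Section 3, and Section 4 contains their proofs.

\section{Preliminaries}

\subsection{Integral transforms}
Let $\PR$ be the set of probability measures on $\R$. For $\mu\in\PR$ and $z$ in the upper half-plane $\C^+$, put
\[
G_\mu(z)=\int_\R\frac{d\mu(s)}{z-s},\qquad F_\mu(z)=\frac1{G_\mu(z)},\qquad \|G_\mu\|_\infty=\sup_{\C^+}|G_\mu|.
\]
The maps $F_\mu$ are called \emph{$F$-transforms}. They are exactly the analytic self-maps $F$ of $\C^+$ with $F(iy)/iy\to1$ as $y\to\infty$. On a truncated cone, $F_\mu$ has a right inverse $w+\varphi_\mu(w)$ with $\varphi_\mu(w)=o(w)$, and $\varphi_{\mu\boxplus\nu}=\varphi_\mu+\varphi_\nu$; see \cite{BV93}.

For a positive measure $m$ with $\int(1+s^2)^{-1}dm(s)<\infty$, we write
\[
P[m](z)=\int_\R\frac{\Im z}{|z-s|^2}\,dm(s).
\]
This function determines $m$. Its vertical limit equals $\pi\,dm/dx$ at Lebesgue almost every $x$, and it equals $+\infty$ almost everywhere with respect to the singular part of $m$. We have $-\Im G_\mu=P[\mu]$. The Nevanlinna representation gives a unique positive measure $\widehat\mu$ with
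\begin{equation}\label{hat}
\Im F_\mu(z)=\Im z+P[\widehat\mu](z).
\end{equation}
A star denotes vertical limits. These are finite and nonzero Lebesgue almost everywhere for every $F$-transform. On the singular part of $\mu$ we have $F_\mu^*=0$ and $|G_\mu^*|=+\infty$, and $\|G_\mu\|_{L^q(\mu)}$ always refers to $G_\mu^*$.

Let $p_\mu$ be the density of the absolutely continuous part of $\mu$. For $r>1$ we set $\|p_\mu\|_r=+\infty$ if $\mu$ has a singular part. Then $\pi\|p_\mu\|_\infty=\sup(-\Im G_\mu)$. The free Fisher information is normalized as $\Phi(\mu)=\frac{4\pi^2}3\|p_\mu\|_3^3$.

The following is Littlewood's inequality in the half-plane.

\begin{lem}\label{littlewood}
If $F$ is an $F$-transform and $\zeta\in\C^+$, then $\sum_{F(z)=\zeta}\Im z\leq\Im\zeta$.
\end{lem}

\begin{proof}
Let $z_1,\dots,z_m$ be distinct solutions. The Schwarz lemma gives
\[
\left|\frac{F(iy)-\zeta}{F(iy)-\overline\zeta}\right|\leq\prod_{j=1}^m\left|\frac{iy-z_j}{iy-\overline{z_j}}\right|.
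\]
Take logarithms, multiply by $y$, and let $y\to\infty$. The two sides tend to $-2\Im\zeta$ and $-2\sum_j\Im z_j$, respectively.
\end{proof}

\subsection{Subordination and infinite divisibility}
We call $\rho$ \emph{subordinate} to $\mu$ if $F_\rho=F_\mu\circ\omega$ for some $F$-transform $\omega$. A free convolution is subordinate to each of its factors \cite{V93,Biane98,BB07}. For real $t\geq1$, the law $\mu^{\boxplus t}$ with transform $t\varphi_\mu$ is subordinate to $\mu$ \cite{BB04}.

Suppose that $F_\rho=F_{\mu_i}\circ\omega_i$ for $F$-transforms $\omega_1,\dots,\omega_n$, and that $\varphi_\rho=\sum_it_i\varphi_{\mu_i}$. Then
\begin{equation}\label{sub}
F_\rho(z)-z=\sum_{i=1}^nt_i\bigl(F_\rho(z)-\omega_i(z)\bigr),\qquad z\in\C^+.
\end{equation}
Indeed, for $z=iy$ with $y$ large, this is the relation between the transforms $\varphi$ evaluated at $F_\rho(z)$. It extends to $\C^+$ by analyticity.

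\begin{lem}\label{range}
If $G_\nu$ is injective and $G_\mu(\C^+)\subset G_\nu(\C^+)$, then $\mu$ is subordinate to $\nu$.
\end{lem}

\begin{proof}
The map $\omega=G_\nu^{-1}\circ G_\mu$ sends $\C^+$ into itself. For large $y$ it satisfies $\omega(iy)=F_\mu(iy)+\varphi_\nu(F_\mu(iy))$, so $\omega(iy)/iy\to1$.
\end{proof}

If $\mu$ is $\boxplus$-infinitely divisible with L\'evy measure $\sigma_\mu$, then $\varphi_\mu$ extends to $\C^+$ and
\[
J_\mu(w):=-\frac{\Im\varphi_\mu(w)}{\Im w}=\int_\R\frac{1+s^2}{|w-s|^2}\,d\sigma_\mu(s).
\]
In this case $F_\mu$ is a bijection from $\C^+$ onto $\{J_\mu<1\}$, with inverse $w+\varphi_\mu(w)$; see \cite[Proposition 3.1 and Example 3.4]{HW}.

For $\tau\in\PR$, let $(\gamma_t^\tau)_{t\geq0}$ be the $\boxplus$-semigroup with $\varphi_{\gamma_t^\tau}=tG_\tau$. Up to drift and rescaling of time, these are the marginals of all nondegenerate free L\'evy processes of finite variance \cite{Maassen}. The choice $\tau=\delta_0$ gives the semicircle law $\gamma_t$ of variance $t$. Its Cauchy transform is a bijection onto $\{g:\Im g<0,\ |g|<t^{-1/2}\}$.

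\subsection{Majorization}
Let $|A|$ denote Lebesgue measure. For $c>0$ define
\[
k_\mu(c)=1-\int_\R\min\{p_\mu(x),c\}\,dx=\sup_A\bigl(\mu(A)-c|A|\bigr).
\]
This is a continuous function of $c$. We write $\mu\prec\nu$ if $k_\mu\leq k_\nu$. The standard identities
\begin{equation}\label{layer}
\sup_{|A|\leq m}\mu(A)=\inf_{c>0}\bigl(k_\mu(c)+cm\bigr),\qquad
\|p_\mu\|_r^r=r(r-1)\int_0^\infty c^{r-2}k_\mu(c)\,dc
\end{equation}
hold for $m>0$ and $1<r<\infty$. Thus $\mu\prec\nu$ implies $\sup_{|A|\leq m}\mu(A)\leq\sup_{|A|\leq m}\nu(A)$ for all $m>0$, and $\|p_\mu\|_r\leq\|p_\nu\|_r$ for all $1<r\leq\infty$.

\section{Main Results and Examples}

\subsection{Global inversion and comparison}
For $\mu\in\PR$ and $w\in\C^+$, let $\cZ_\mu(w)=\{z\in\C^+:F_\mu(z)=w\}$. The \emph{weight} of a point $z\in\cZ_\mu(w)$ is $\theta(z)=\Im z/\Im w$. By Lemma \ref{littlewood}, the weights in $\cZ_\mu(w)$ add up to at most $1$. Put
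\[
T_\mu(w,\alpha)=\sum_{z\in\cZ_\mu(w)}\bigl(\theta(z)-\alpha\bigr)_+,\qquad\alpha\geq0.
\]

\begin{thm}[Global inversion]\label{inversion}
Let $\mu,\mu_1,\dots,\mu_n\in\PR$ and $\rho=\mu_1\boxplus\cdots\boxplus\mu_n$.
\begin{enumerate}[\qquad$(1)$]
\item For $w\in\C^+$, the formula $z=z_1+\cdots+z_n-(n-1)w$ defines a bijection onto $\cZ_\rho(w)$ from the set of tuples satisfying $z_i\in\cZ_{\mu_i}(w)$ and $\sum_i(1-\theta(z_i))<1$. Under this bijection,
\begin{equation}\label{rule}
1-\theta(z)=\sum_{i=1}^n\bigl(1-\theta(z_i)\bigr).
\end{equation}
\item For almost every $c>0$,
\[
k_\mu(c)=\int_\R T_\mu\Bigl(\frac1{\xi-i\pi c},\,0\Bigr)\frac{c\,d\xi}{\xi^2+\pi^2c^2}.
\]
\end{enumerate}
\end{thm}

Part (1) restates the uniqueness of solutions to the subordination equations \cite{BB07,CG}; compare the description of supports in \cite{BBH}. Combined with (2), it expresses the distribution of $p_\rho$ exactly in terms of the weights of the summands. This leads to an order which is preserved by $\boxplus$. Write $\mu\trianglelefteq\nu$ if $T_\mu(w,\alpha)\leq T_\nu(w,\alpha)$ for all $\alpha\geq0$ and all $w$ outside a countable set.

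\begin{thm}[Comparison principle]\label{comparison}
\leavevmode
\begin{enumerate}[\qquad$(1)$]
\item If $\mu_i\trianglelefteq\nu_i$ for all $i$, then $\mu_1\boxplus\cdots\boxplus\mu_n\trianglelefteq\nu_1\boxplus\cdots\boxplus\nu_n$.
\item If $\mu\trianglelefteq\nu$, then $\mu\prec\nu$.
\item If $\mu$ is subordinate to $\nu$, then $\mu\trianglelefteq\nu$.
\end{enumerate}
\end{thm}

\begin{exam}[Free L\'evy processes]\label{levy}
Let $(\mu_t)_{t\geq0}$ be a $\boxplus$-semigroup and let $\nu\in\PR$. The set $\cZ_{\mu_t}(w)$ consists of one point, of weight $1-tJ_{\mu_1}(w)$, when this number is positive. Otherwise it is empty. Hence
\[
T_{\mu_t\boxplus\nu}(w,0)=T_\nu\bigl(w,\,tJ_{\mu_1}(w)\bigr).
\]
The right side is convex and nonincreasing in $t$. By Theorem \ref{inversion} (2) and \eqref{layer}, so is $t\mapsto\|p_{\mu_t\boxplus\nu}\|_r^r$. This holds for every free L\'evy process, every initial law, and every $1<r<\infty$. \qed
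\end{exam}

\subsection{Extremal summands}
Let $U_a$ be the uniform law on $[-a,a]$, and let $B_a=\frac12(\delta_{-a}+\delta_a)$. We begin with the free version of Rogozin's theorem.

\begin{thm}\label{rogozin}
Let $n\geq2$ and $\rho=\mu_1\boxplus\cdots\boxplus\mu_n$, where $\|p_{\mu_i}\|_\infty\leq1/(2a_i)$. Then
\[
\rho\prec U_{a_1}\boxplus\cdots\boxplus U_{a_n}.
\]
The maximum of the density of the law on the right is $\eta_*/\pi$, where $\eta_*$ is the unique solution in $(0,\pi/(2\max_ia_i))$ of
\[
\sum_{i=1}^n\bigl(1-a_i\eta_*\cot(a_i\eta_*)\bigr)=1.
\]
Consequently $\|p_\rho\|_\infty^{-2}\geq\frac{\pi^2}{12}\sum_i\|p_{\mu_i}\|_\infty^{-2}$, and no larger constant works for all $n$.
\end{thm}

For classical convolution the optimal constant is $1/2$, and it is attained at $n=2$ \cite{Rog87,Ball}. The free constant is approached only as $n\to\infty$.

The next result is the free Erd\H{o}s--Littlewood--Offord theorem. Its hypothesis holds whenever $\mu_i$ is symmetric and does not charge $(-a_i,a_i)$.

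\begin{thm}\label{erdos}
If each $\mu_i$ is symmetric and $\int s^{-2}\,d\mu_i(s)\leq a_i^{-2}$, then
\[
\mu_1\boxplus\cdots\boxplus\mu_n\prec B_{a_1}\boxplus\cdots\boxplus B_{a_n}.
\]
\end{thm}

\begin{exam}[Weighted regular trees]
Let $\rho=B_{a_1}\boxplus\cdots\boxplus B_{a_n}$ with all $a_i\geq1$. This is the spectral measure of the $n$-regular tree whose edges of color $i$ carry the weight $a_i$. Theorem \ref{erdos} compares $\rho$ with the Kesten--McKay law $B_1^{\boxplus n}$. The density of that law is
\[
p_n(x)=\frac{n\sqrt{4(n-1)-x^2}}{2\pi(n^2-x^2)},\qquad|x|\leq2\sqrt{n-1},
\]
and it decreases in $|x|$ when $n\geq7$. For such $n$ and every Borel set $A$, we obtain the sharp bounds
\[
\rho(A)\leq\int_{-|A|/2}^{|A|/2}p_n(x)\,dx,\qquad\|p_\rho\|_\infty\leq\frac{\sqrt{n-1}}{\pi n}.
\]
\qed
\end{exam}

\subsection{Stam inequalities of all orders}
Fix $\tau\in\PR$. For $\mu\in\PR$, let $\mu^\tau$ be the probability measure with Cauchy transform $G_\tau\circ F_\mu$. Let $\kappa_\mu$ be the Radon--Nikodym derivative, with respect to $\mu^\tau$, of the $\mu^\tau$-absolutely continuous part of $\widehat\mu$. Define
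\[
N_q^\tau(\mu)=\Bigl(\int_\R\kappa_\mu^{-q/2}\,d\mu^\tau\Bigr)^{-2/q}\quad(0<q<\infty),\qquad
N_\infty^\tau(\mu)=\operatorname*{ess\,inf}_{\mu^\tau}\kappa_\mu.
\]
These numbers lie in $[0,\infty)$. The principal case is $\tau=\delta_0$, where $\mu^\tau=\mu$ and we write $N_q$.

\begin{prop}\label{kappa}
The function $\kappa_\mu$ vanishes almost everywhere with respect to the singular part of $\mu^\tau$. If $\tau=\delta_0$, then $\kappa_\mu=|F_\mu^*|^2$ holds $\mu$-almost everywhere, and
\[
N_q(\mu)=\|G_\mu\|_{L^q(\mu)}^{-2},\qquad N_2(\mu)=1/\Phi(\mu),\qquad N_\infty(\mu)=\|G_\mu\|_\infty^{-2}.
\]
\end{prop}

For finite $q$, the integral $\int|G_\mu^*|^q\,d\mu$ is comparable to $\|p_\mu\|_{q+1}^{q+1}$, by H\"older's inequality and the theorem of M.~Riesz. Thus $N_q$ measures the same regularity as the $L^{q+1}$-norm of the density.

\begin{thm}\label{stam}
Fix $\tau\in\PR$. Suppose that $\rho$ is subordinate to each of $\mu_1,\dots,\mu_n$, and that $\varphi_\rho=\sum_it_i\varphi_{\mu_i}$ with all $t_i>0$.
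\begin{enumerate}[\qquad$(1)$]
\item Let $f:(0,\infty)\to[0,\infty)$ be convex and nonincreasing, and put $f(0)=f(0^+)$. If $\lambda_i\geq0$ and $\sum_i\lambda_i=1$, then
\[
\int_\R f(\kappa_\rho)\,d\rho^\tau\leq\sum_{i:\lambda_i>0}\lambda_i\int_\R f\Bigl(\frac{t_i\kappa_{\mu_i}}{\lambda_i}\Bigr)\,d\mu_i^\tau.
\]
\item For every $0<q\leq\infty$,
\[
N_q^\tau(\rho)\geq\sum_{i=1}^nt_iN_q^\tau(\mu_i).
\]
\item Let $n\geq2$, $q<\infty$, all $t_i=1$, and all $N_q^\tau(\mu_i)>0$. Then equality holds in $(2)$ if and only if each $\mu_i$ is a translate of a member of the semigroup $(\gamma_t^\tau)_{t>0}$.
\end{enumerate}
\end{thm}

\begin{exam}[Monotonicity in the central limit theorem]
Take $n=1$ and apply Theorem \ref{stam} to powers of one law. We find that
\[
t\longmapsto N_q(\mu^{\boxplus t})/t
\]
is nondecreasing on $[1,\infty)$ for every $q$. For $q=2$ this is the one-variable monotonicity of Fisher information due to Shlyakhtenko and Tao \cite{ST}. Part (1) shows more generally that $\int f(\kappa_{\mu^{\boxplus t}}/t)\,d\mu^{\boxplus t}$ is nonincreasing in $t$ for every $f$ as above.

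Next let $\rho=\mu_1\boxplus\cdots\boxplus\mu_n$, and let $\rho_I$ be the convolution of the factors indexed by a set $I$. If the numbers $t_I\geq0$ satisfy $\sum_{I\ni i}t_I=1$ for each $i$, then
\[
N_q(\rho)\geq\sum_It_IN_q(\rho_I).
\]
For $q=2$ and sets of size $n-1$, this is the type of inequality used in \cite{Shl}. \qed
\end{exam}

\begin{exam}[Smoothing by free L\'evy processes]
The proof of Theorem \ref{stam} shows that $N_q^\tau(\gamma_t^\tau)=t$. Therefore
\[
N_q^\tau(\gamma_t^\tau\boxplus\nu)\geq t+N_q^\tau(\nu)
\]
for every initial law $\nu$. For free Brownian motion and $q=\infty$, this reads
\[
\|G_{\gamma_t\boxplus\nu}\|_\infty\leq\bigl(t+\|G_\nu\|_\infty^{-2}\bigr)^{-1/2},
\]
which refines Biane's bound $t^{-1/2}$ \cite{Biane97}. \qed
\end{exam}

\subsection{Bounds on the density}
Throughout this subsection, $\rho=\mu_1\boxplus\cdots\boxplus\mu_n$ with $n\geq2$. Recall that $\pi\|p_\rho\|_\infty\leq\|G_\rho\|_\infty$. Our first bound is a sharp inequality of Young type.

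\begin{thm}\label{young}
Suppose that all $\Phi(\mu_i)$ are finite, and let $M>0$ be the solution of
\[
\sum_{i=1}^n\frac{M^2}{M^2+\Phi(\mu_i)}=1.
\]
Then $\|G_\rho\|_\infty\leq M$. For any prescribed positive values of the $\Phi(\mu_i)$, equality is attained by free Poisson laws. When $n=2$, we have $M^4=\Phi(\mu_1)\Phi(\mu_2)$.
\end{thm}

The second bound needs no regularity of the summands. For $\lambda,\ell>0$ put
\[
L_\mu(\lambda)=\inf_{b\in\R}\int_\R\Bigl(\frac{|s-b|}{|s-b|+\lambda}\Bigr)^2d\mu(s),\qquad
Q_\mu(\ell)=\sup_{b\in\R}\mu\bigl((b-\ell,b+\ell)\bigr).
\]

\begin{thm}\label{kolm}
For every $z\in\C^+$ we have $\sum_iL_{\mu_i}(|F_\rho(z)|)<1$. In particular, if $D=\sum_i(1-Q_{\mu_i}(\ell))>1$, then
\[
\|G_\rho\|_\infty\leq\frac1{\ell(\sqrt D-1)}.
\]
\end{thm}

This is a free Kolmogorov--Rogozin inequality (compare \cite{Rog61}), with a conclusion about the density itself. As $\ell\to0$, the number $Q_\mu(\ell)$ tends to the mass of the largest atom of $\mu$. Hence $p_{\mu\boxplus\nu}$ is bounded whenever $\mu(\{a\})+\nu(\{b\})<1$ for all $a,b$. Belinschi \cite{Bel14} proved this boundedness under an additional hypothesis at infinity.

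For $1<r<\infty$, the \emph{R\'enyi entropy power} of $\mu$ is $R_r(\mu)=\|p_\mu\|_r^{-2r/(r-1)}$. It scales like a variance. Let $\beta_r$ be the law whose density is proportional to $(1-x^2)_+^{1/(r-1)}$. Its variance is $v=(r-1)/(3r-1)$. Put
\[
c_r=R_r(\gamma_v)/R_r(\beta_r).
\]
For example, $c_2=81\pi^4/8000$ and $c_3=1$.

\begin{thm}\label{renyi}
For $1<r<\infty$,
\[
R_r(\rho)^{1/2}\geq c_r^{1/2}\Bigl[\Bigl(\sum_{i=1}^nR_r(\mu_i)\Bigr)^{1/2}-v^{-1/2}\max_iR_r(\mu_i)^{1/2}\Bigr],
\]
and $c_r$ cannot be replaced by a larger constant. Moreover,
\[
R_r(\rho)\geq\bigl(c_r^{-1/2}+v^{-1/2}\bigr)^{-2}\sum_{i=1}^nR_r(\mu_i).
\]
\end{thm}

\begin{remark}
The classical inequalities of this kind are due to Bobkov and Chistyakov \cite{BC}. Theorem \ref{renyi} gives the optimal constant when no summand dominates. The term containing the maximum can be dropped for $r=3$ by Theorem \ref{stam}, and for $r=\infty$ by Theorem \ref{rogozin}. We do not know whether it can be dropped for other $r$.
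\end{remark}

\section{The Proofs}

\subsection{Global inversion and comparison}

\begin{proof}[Proof of Theorem \ref{inversion}]
We prove (1) first for $n=2$. If $z\in\cZ_\rho(w)$, then $z_i=\omega_i(z)$ lies in $\cZ_{\mu_i}(w)$, and \eqref{sub} gives $w-z=\sum_i(w-z_i)$. Taking imaginary parts yields \eqref{rule}, and therefore $\sum_i(1-\theta(z_i))<1$.

Conversely, let $(z_1,z_2)$ be a pair as in the statement. Then $z=z_1+z_2-w$ lies in $\C^+$. With $h_i(\zeta)=F_{\mu_i}(\zeta)-\zeta$, we have $z_2=z+h_1(z_1)$ and $z_1=z+h_2(z_2)$. By \eqref{sub}, the pair $(\omega_1(z),\omega_2(z))$ satisfies the same equations. Hence $z_1$ and $\omega_1(z)$ are fixed points of
\[
\zeta\longmapsto z+h_2\bigl(z+h_1(\zeta)\bigr).
\]
This map sends $\C^+$ into $\{\zeta:\Im\zeta\geq\Im z\}$, so it is not the identity. By the Schwarz lemma it has at most one fixed point. Thus $z_i=\omega_i(z)$ for $i=1,2$, and $F_\rho(z)=w$. This proves (1) for $n=2$. The general case follows by induction, because the terms $1-\theta(z_i)$ are nonnegative.

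To prove (2), fix a nonnegative $\psi\in C_c(0,\infty)$. Put $u=-\Im G_\mu$ and
\[
V(z)=\int_0^\infty(u(z)-\eta)_+\,\psi(\eta)\,d\eta.
\]
Then $V$ is of class $C^2$ and $\Delta V=\psi(u)|G_\mu'|^2$. For $\epsilon>0$, the function $u$ tends to zero at infinity in $\{\Im z\geq\epsilon\}$, so $V$ has bounded support there. Integration by parts gives
\begin{equation}\label{green}
\int_\R V(x+i\epsilon)\,dx=\iint_{y>\epsilon}(y-\epsilon)\,\psi(u)|G_\mu'|^2\,dx\,dy.
\end{equation}
Let $\epsilon\to0$. By monotone convergence and the change of variables $G_\mu(z)=\xi-i\eta$, the right side tends to
\[
\int_0^\infty\psi(\eta)\int_\R\ \sum_{G_\mu(z)=\xi-i\eta}\Im z\ d\xi\,d\eta.
\]
The inner sum equals $T_\mu(1/(\xi-i\eta),0)\,\eta/(\xi^2+\eta^2)$.

For the left side of \eqref{green}, note that
\[
\int_\R(u(x+i\epsilon)-\eta)_+\,dx=\pi-\int_\R\min\{u(x+i\epsilon),\eta\}\,dx\longrightarrow\pi k_\mu(\eta/\pi).
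\]
Indeed, $u(x+i\epsilon)\to\pi p_\mu(x)$ almost everywhere, so dominated convergence applies on bounded intervals. The tails are uniformly small because the measures $u(x+i\epsilon)\,dx$, $\epsilon\leq1$, are tight. Hence the left side of \eqref{green} tends to $\pi\int\psi(\eta)k_\mu(\eta/\pi)\,d\eta$. Since $\psi$ is arbitrary, (2) follows with $\eta=\pi c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Theorem \ref{inversion} (1) gives
\[
T_{\mu\boxplus\nu}(w,\alpha)=\sum_{z\in\cZ_\nu(w)}T_\mu\bigl(w,\,\alpha+1-\theta(z)\bigr).
\]
The right side is monotone in $T_\mu$. Replacing the factors one at a time proves (1). Part (2) follows from Theorem \ref{inversion} (2) and the continuity of $k_\mu$ and $k_\nu$.

For (3), let $F_\mu=F_\nu\circ\omega$. Then $\cZ_\mu(w)$ is the disjoint union of the sets $\omega^{-1}(\{\zeta\})$ over $\zeta\in\cZ_\nu(w)$. By Lemma \ref{littlewood}, the weights in $\omega^{-1}(\{\zeta\})$ add up to at most $\theta(\zeta)$. The function $t\mapsto(t-\alpha)_+$ is superadditive and nondecreasing on $[0,\infty)$, so $T_\mu\leq T_\nu$.
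\end{proof}

\subsection{Extremal summands}

\begin{proof}[Proof of Theorem \ref{rogozin}]
The map $G_{U_a}(z)=\frac1{2a}\log\frac{z+a}{z-a}$ is a bijection from $\C^+$ onto the strip $-\pi/(2a)<\Im g<0$, with inverse $a\coth(ag)$. If $\|p_\mu\|_\infty\leq1/(2a)$, then $G_\mu$ takes its values in this strip. By Lemma \ref{range}, each $\mu_i$ is subordinate to $U_{a_i}$. Theorem \ref{comparison} now gives $\rho\prec\rho'$, where $\rho'=U_{a_1}\boxplus\cdots\boxplus U_{a_n}$.

Let $g=\xi-i\eta$ lie in the strip, and put $X=a\xi$ and $Y=a\eta$. The only point of $\cZ_{U_a}(1/g)$ has weight
\[
\frac{\sin Y\cos Y}{Y}\cdot\frac{X^2+Y^2}{\sinh^2X+\sin^2Y}\leq Y\cot Y.
\]
The inequality holds because $\sinh^2X\geq X^2\geq X^2\sin^2Y/Y^2$, and it is an equality when $\xi=0$. The function $1-Y\cot Y=Y^2/3+Y^4/45+\cdots$ has positive coefficients, and it increases from $0$ to $1$ on $(0,\pi/2)$. So $\eta_*$ exists and is unique.

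By Theorem \ref{inversion} (1), every value $\xi-i\eta$ of $G_{\rho'}$ has $\eta<\eta_*$, and $-i\eta$ is a value whenever $0<\eta<\eta_*$. Thus $\pi\|p_{\rho'}\|_\infty=\eta_*$.

The power series gives $\eta_*^2\sum_ia_i^2\leq3$. Choosing $a_i=1/(2\|p_{\mu_i}\|_\infty)$ yields the last inequality of the theorem. If all $a_i=1$, then $n\eta_*^2\to3$ as $n\to\infty$, so the constant is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{erdos}]
Let $\mu$ be symmetric with $\int s^{-2}d\mu\leq a^{-2}$. By Theorem \ref{comparison}, it suffices to show that $\mu\trianglelefteq B_a$. By symmetry, the Nevanlinna representation takes the form
\[
F_\mu(z)=z+\int_\R\frac z{s^2-z^2}\,d\widehat\mu(s).
\]
Moreover,
\[
\widehat\mu(\{0\})=\lim_{y\to0^+}y\,\Im F_\mu(iy)=\lim_{y\to0^+}\Bigl(\int_\R\frac{d\mu(s)}{y^2+s^2}\Bigr)^{-1}\geq a^2.
\]

Fix $w=u+iv\in\C^+$ with $w\neq2ia$, and let $z=x+iy\in\cZ_\mu(w)$. Set
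\[
I_0=\int_\R\frac{|z|^2\,d\widehat\mu(s)}{|s^2-z^2|^2},\qquad
I_1=\int_\R\frac{s^2\,d\widehat\mu(s)}{|s^2-z^2|^2},\qquad S=I_0+I_1.
\]
Then
\begin{equation}\label{uv}
u=x(1+I_1-I_0),\qquad v=y(1+S),\qquad S|z|^2\geq\widehat\mu(\{0\})\geq a^2.
\end{equation}
Consider the function
\[
\phi(d)=(1-d^2)(u^2d^{-2}+v^2),\qquad0<d<1,
\]
which is strictly decreasing. Suppose that $\theta(z)=1/(1+S)$ exceeds $1/2$, and put $d=2\theta(z)-1=(1-S)/(1+S)$. By \eqref{uv}, we have $dv=y(1-S)$ and $|u|\geq|x|(1-S)$. Therefore
\begin{equation}\label{phi}
\phi(d)=\frac{4S}{(1-S)^2}\,(u^2+d^2v^2)\geq4S|z|^2\geq4a^2.
\end{equation}

For $B_a$ we have $F_{B_a}(z)=z-a^2/z$, so $I_1=0$ and $S=a^2/|z|^2$. In this case both inequalities in \eqref{phi} are equalities. The set $\cZ_{B_a}(w)$ consists of the two distinct roots of $z^2-wz-a^2$. Since the roots add up to $w$, their weights are $\theta_0$ and $1-\theta_0$ for some $\theta_0\geq1/2$.

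We claim that no weight in $\cZ_\mu(w)$ exceeds $\theta_0$. If $\theta_0>1/2$, then $\phi(2\theta_0-1)=4a^2$, and the claim follows from \eqref{phi} and the monotonicity of $\phi$. If $\theta_0=1/2$, then both roots have modulus $a$, so $u=0$ and $v\leq2a$. Then $\phi<4a^2$ on $(0,1)$, and \eqref{phi} rules out weights larger than $1/2$.

Now fix $\alpha\geq0$. If at most one weight in $\cZ_\mu(w)$ exceeds $\alpha$, then the claim gives $T_\mu(w,\alpha)\leq(\theta_0-\alpha)_+$. Otherwise $T_\mu(w,\alpha)\leq1-2\alpha$, because the weights add up to at most $1$. Both bounds are at most
\[
(\theta_0-\alpha)_++(1-\theta_0-\alpha)_+=T_{B_a}(w,\alpha).\qedhere
\]
\end{proof}

\subsection{Stam inequalities of all orders}

\begin{proof}[Proof of Proposition \ref{kappa}]
The singular part of $\mu^\tau$ is carried by a Lebesgue null set $Z$ on which $|G_\tau(F_\mu(x+iy))|\to\infty$ as $y\to0$. Since $|G_\tau(w)|\leq1/\Im w$, we have $\Im F_\mu(x+iy)\to0$ on $Z$. By \eqref{hat}, the singular part of $\widehat\mu$ is carried by the set where $\Im F_\mu(x+iy)\to\infty$. Hence $\widehat\mu(Z)=0$, which proves the first assertion.

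Let $\tau=\delta_0$. On the absolutely continuous part of $\mu$, the function $\kappa_\mu$ is the quotient of the Lebesgue densities of $\widehat\mu$ and $\mu$. This quotient is $\Im F_\mu^*/(-\Im G_\mu^*)=|F_\mu^*|^2$. On the singular part, both $\kappa_\mu$ and $F_\mu^*$ vanish. The formula for $N_q$ follows.

If $\Phi(\mu)=\infty$, then $N_2(\mu)=0$ because $|G_\mu^*|\geq\pi p_\mu$. Otherwise $G_\mu$ belongs to the Hardy space $H^3$, so $\int\Im(G_\mu^*)^3\,dx=0$. This says that $\int(\Re G_\mu^*)^2p_\mu\,dx=\frac{\pi^2}3\int p_\mu^3\,dx$, and so $\int|G_\mu^*|^2d\mu=\Phi(\mu)$.

Finally, if $\kappa_\mu\geq c$ almost everywhere, then $\widehat\mu\geq c\mu$. By \eqref{hat} we get $\Im F_\mu\geq-c\,\Im G_\mu$, that is, $|F_\mu|^2\geq c$ on $\C^+$. The converse is clear, so $N_\infty(\mu)=\|G_\mu\|_\infty^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stam}]
Write $F_\rho=F_{\mu_i}\circ\omega_i$. For $s\in\R$, let $K_i(s,\cdot)$ be the probability measure whose $F$-transform is $\omega_i-s$. It depends weakly continuously on $s$, so $K_i$ is a Markov kernel. For a measure $m$ put $K_im=\int K_i(s,\cdot)\,dm(s)$. Tonelli's theorem gives $P[K_im]=P[m]\circ\omega_i$. We apply this to $G_{\rho^\tau}=G_{\mu_i^\tau}\circ\omega_i$ and to the imaginary part of \eqref{sub}, and obtain
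\begin{equation}\label{kernels}
\rho^\tau=K_i\mu_i^\tau\quad\text{for each }i,\qquad\widehat\rho=\sum_{i=1}^nt_iK_i\widehat{\mu_i}.
\end{equation}

By the first identity, $\mu_i^\tau(ds)K_i(s,dx)$ is a coupling of $\mu_i^\tau$ and $\rho^\tau$. Let $e_i(x)$ be the conditional expectation of $\kappa_{\mu_i}(s)$ given $x$ in this coupling. Then
\[
e_i\rho^\tau=K_i(\kappa_{\mu_i}\mu_i^\tau)\leq K_i\widehat{\mu_i}.
\]
The second identity in \eqref{kernels} gives $\sum_it_ie_i\rho^\tau\leq\widehat\rho$. Since $\kappa_\rho\rho^\tau$ is the $\rho^\tau$-absolutely continuous part of $\widehat\rho$, we conclude that
\begin{equation}\label{key}
\kappa_\rho\geq\sum_{i=1}^nt_ie_i\qquad\rho^\tau\text{-almost everywhere}.
\end{equation}
In particular, each $e_i$ is finite almost everywhere.

Monotonicity and convexity of $f$ now give
\[
f(\kappa_\rho)\leq\sum_{i:\lambda_i>0}\lambda_if(t_ie_i/\lambda_i).
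\]
Integrating and applying the conditional Jensen inequality proves (1).

For (2), put $N_i=N_q^\tau(\mu_i)$ and $N=\sum_it_iN_i$. We may assume $N>0$. If $q<\infty$, take $f(u)=u^{-q/2}$ and $\lambda_i=t_iN_i/N$. Each integral on the right side of (1) then equals $N^{-q/2}$, which proves (2). If $q=\infty$, then $e_i\geq N_i$, and (2) follows from \eqref{key}.

We turn to (3). If $\varphi_\mu=c+tG_\tau$ with $c\in\R$, then
\begin{equation}\label{extremal}
z=F_\mu(z)+c+tG_\tau(F_\mu(z)),\qquad z\in\C^+.
\end{equation}
Taking imaginary parts gives $\widehat\mu=t\mu^\tau$, so $N_q^\tau(\mu)=t$. These laws therefore give equality. Conversely, if $\widehat\mu=t\mu^\tau$, then the analytic function $z-F_\mu-tG_\tau\circ F_\mu$ is real valued, hence constant. So \eqref{extremal} holds and $\varphi_\mu=c+tG_\tau$.

Assume now that equality holds in (2). By symmetry, it suffices to show that $\widehat{\mu_1}=N_1\mu_1^\tau$. All integrals in the proof of (2) are finite, and $f$ is strictly decreasing and strictly convex. It follows that
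\begin{enumerate}[\qquad(a)]
\item equality holds almost everywhere in \eqref{key};
\item $\kappa_{\mu_1}(s)=e_1(x)$ almost surely in the first coupling.
\end{enumerate}

We claim that
\begin{equation}\label{equiv}
\rho^\tau\ll K_1(s,\cdot)\qquad\text{for every }s\in\R.
\end{equation}
Since $N_2>0$, we have $\kappa_{\mu_2}>0$ almost everywhere. Hence $e_2>0$ and $\kappa_\rho>0$ almost everywhere, and $\rho^\tau$ is absolutely continuous by Proposition \ref{kappa}. Equation \eqref{sub} can be written as
\[
\omega_1(z)=z+\sum_{i\geq2}\bigl(F_{\mu_i}(\omega_i(z))-\omega_i(z)\bigr).
\]
Thus $\Im\omega_1\geq P[K_2\widehat{\mu_2}]\geq P[e_2\rho^\tau]$. So $\omega_1^*(x)\in\C^+$ for Lebesgue almost every $x$ at which the density of $\rho^\tau$ is positive. At almost all such points, the Lebesgue density of $K_1(s,\cdot)$ equals $\Im\omega_1^*(x)/(\pi|\omega_1^*(x)-s|^2)$, which is positive. This proves \eqref{equiv}.

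By (b) and \eqref{equiv}, for $\mu_1^\tau$-almost every $s$ the function $e_1$ equals $\kappa_{\mu_1}(s)$ almost everywhere with respect to $\rho^\tau$. Hence $\kappa_{\mu_1}$ is almost everywhere constant, and the constant is $N_1$.

Finally, let $m=\widehat{\mu_1}-N_1\mu_1^\tau$, a positive measure. By \eqref{kernels} and (a), we have $K_1m\leq\widehat\rho-\kappa_\rho\rho^\tau$. So $K_1m$ is singular with respect to $\rho^\tau$. If $m$ were nonzero, then \eqref{equiv} would give $\rho^\tau\ll K_1m$, a contradiction. Therefore $m=0$.
\end{proof}

\subsection{Bounds on the density}

\begin{proof}[Proof of Theorem \ref{young}]
Take $\tau=\delta_0$, and let $\Phi(\mu)<\infty$. Consider a point $z\in\cZ_\mu(w)$ of weight $\theta$. By \eqref{hat}, the Cauchy--Schwarz inequality, and Proposition \ref{kappa},
\[
\frac{1-\theta}\theta=\int_\R\frac{d\widehat\mu(s)}{|z-s|^2}\geq\int_\R\frac{\kappa_\mu(s)\,d\mu(s)}{|z-s|^2}
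\geq\frac1{\Phi(\mu)}\Bigl(\int_\R\frac{d\mu(s)}{|z-s|}\Bigr)^2\geq\frac{|w|^{-2}}{\Phi(\mu)}.
\]
Thus $1-\theta\geq|w|^{-2}/(|w|^{-2}+\Phi(\mu))$. If $w$ is a value of $F_\rho$, then Theorem \ref{inversion} (1) gives
\[
\sum_{i=1}^n\frac{|w|^{-2}}{|w|^{-2}+\Phi(\mu_i)}<1.
\]
Hence $|w|^{-1}<M$.

For the case of equality, consider the free Poisson law $\mu$ with rate $\ell>1$ and jump size $\alpha>0$. It is absolutely continuous, with compact support in $(0,\infty)$. We have $\varphi_\mu(w)=\ell\alpha w/(w-\alpha)$ and $J_\mu(w)=\ell\alpha^2/|w-\alpha|^2$. The value $w=F_\mu(z)$ solves
\[
w^2+(\ell\alpha-\alpha-z)w+\alpha z=0.
\]
It follows that $|F_\mu^*(x)|^2=\alpha x$ on the support, and that $F_\mu(0)=-\alpha(\ell-1)$. Therefore
\[
\Phi(\mu)=\int_\R\frac{d\mu(x)}{\alpha x}=-\frac{G_\mu(0)}\alpha=\frac1{\alpha^2(\ell-1)}.
\]

Given numbers $\Phi_i>0$ and the corresponding $M$, choose $\alpha_i=M/\Phi_i$ and $\ell_i=1+\Phi_i/M^2$. Then $\Phi(\mu_i)=\Phi_i$ and $J_{\mu_i}(-1/M)=M^2/(M^2+\Phi_i)$. Hence $J_\rho=\sum_iJ_{\mu_i}<1$ on $(-\infty,-1/M)$. All points of $\C^+$ close enough to a given point of this interval are values of $F_\rho$. So $\|G_\rho\|_\infty\geq M$.
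\end{proof}

\begin{proof}[Proof of Theorem \ref{kolm}]
Let $z\in\cZ_\mu(w)$ have weight $\theta$, and put
\[
A=\int_\R\frac{d\mu(s)}{|z-s|^2},\qquad b=\frac1A\int_\R\frac{s\,d\mu(s)}{|z-s|^2}.
\]
Then $\overline{G_\mu(z)}=A(z-b)$ and $\theta=|G_\mu(z)|^2/A$. Hence $A|z-b|^2=\theta$ and $|z-b|=\theta|w|\leq|w|$.

Expand $|z-s|^2=|(z-b)-(s-b)|^2$ and integrate against $|z-s|^{-2}d\mu(s)$. The cross term vanishes by the choice of $b$, and we obtain
\[
1-\theta=\int_\R\frac{(s-b)^2}{|z-s|^2}\,d\mu(s)\geq\int_\R\frac{(s-b)^2}{(|s-b|+|w|)^2}\,d\mu(s)\geq L_\mu(|w|).
\]
The first assertion now follows from Theorem \ref{inversion} (1). The second follows from the first, because $L_\mu(\lambda)\geq(1-Q_\mu(\ell))\,\ell^2/(\ell+\lambda)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{renyi}]
Put $a_i^2=R_r(\mu_i)/R_r(\beta_r)$. If $a_i>0$, then the dilation of $\beta_r$ by $a_i$ has a density with the same $L^r$-norm as $p_{\mu_i}$. This density gives equality in H\"older's inequality against $(a_i^2-s^2)_+$. Therefore, for every $b\in\R$,
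\[
\int_\R\bigl(a_i^2-(s-b)^2\bigr)_+\,d\mu_i(s)\leq a_i^2(1-v).
\]
Equivalently, $\int\min\{(s-b)^2,a_i^2\}\,d\mu_i(s)\geq va_i^2$. Since $u/(u+\lambda)\geq\min\{u,a_i\}/(a_i+\lambda)$ for $u\geq0$, we get
\[
L_{\mu_i}(\lambda)\geq\frac{va_i^2}{(a_i+\lambda)^2}.
\]
This is also true when $a_i=0$. Theorem \ref{kolm} then shows that
\[
|F_\rho|>\lambda_0:=\Bigl(v\sum_{i=1}^na_i^2\Bigr)^{1/2}-\max_ia_i\qquad\text{on }\C^+.
\]
If $\lambda_0\leq0$, the first inequality of the theorem is trivial. Otherwise $\rho$ is subordinate to $\gamma_{\lambda_0^2}$ by Lemma \ref{range}. Theorem \ref{comparison} gives
\[
R_r(\rho)\geq R_r(\gamma_{\lambda_0^2})=\lambda_0^2\,c_rR_r(\beta_r)/v,
\]
which is the first inequality. The second follows from it, because $\rho\prec\mu_i$ implies $R_r(\rho)\geq\max_iR_r(\mu_i)$.

To see that $c_r$ is optimal, take $\mu_i=\beta_r$ for all $i$. By the free central limit theorem, the dilation of $\beta_r^{\boxplus n}$ by $n^{-1/2}$ converges weakly to $\gamma_v$. The functional $\mu\mapsto\|p_\mu\|_r$ is weakly lower semicontinuous, being a supremum of integrals of functions in $C_c(\R)$. Hence
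\[
\limsup_{n\to\infty}\frac{R_r(\beta_r^{\boxplus n})}{nR_r(\beta_r)}\leq\frac{R_r(\gamma_v)}{R_r(\beta_r)}=c_r.\qedhere
\]
\end{proof}

\end{document}
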